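\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{titlesec,hyperref}

\titleformat{\subsection}{\it}{\thesubsection.\enspace}{1.5pt}{}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Decay of the full compressible Navier--Stokes equations with potential force:
a counterexample and a short proof of the sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
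We consider small $H^3\cap L^1$ perturbations of the stationary solution of the full
compressible Navier--Stokes equations in $\R^3$ with a small potential force. The main
theorem of Gao, Li and Yao (arXiv:2201.08939) asserts that their $k$-th derivatives decay
in $L^2$ like $t^{-3/4-k/2}$ for $k=0,1,2,3$. We show that this is false for $k=2,3$, for
every nonzero small potential and every admissible pressure law. We give a short proof of
all the other assertions of that theorem, and of its estimates for $k=2,3$ with one
additional term, of order $t^{-3/2}$ and proportional to the size of the potential. The
resulting exponents $\frac34,\frac54,\frac32,\frac32$ are sharp. The upper bounds follow
from one Lyapunov inequality in Fourier space and one bootstrap argument. The lower bounds
for $k=2,3$ follow from the continuity equation at a single point.
\end{abstract}

\section{Introduction}

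The density $\rho$, velocity $u$ and temperature $\theta$ of a viscous, heat-conducting gas
in a time-independent force field $-\na\phi$ obey the full compressible Navier--Stokes
(CNS) equations
\begin{equation}\label{cns}
\left\{\begin{aligned}
&\rho_t+\dive(\rho u)=0,\\
&\rho(u_t+u\cdot\na u)+\na p(\rho,\theta)+\rho\na\phi=\mu\Delta u+(\mu+\lambda)\na\dive u,\\
&c_\nu\rho(\theta_t+u\cdot\na\theta)+\theta p_\theta(\rho,\theta)\dive u
 =\kappa\Delta\theta+\Psi(u),
\end{aligned}\right.
\end{equation}
where $\Psi(u)=\frac\mu2|\na u+\na u^T|^2+\lambda(\dive u)^2$. We study them for $t>0$ and
$x\in\R^3$, with
\begin{equation}\label{data}
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0)\to(\rho_\infty,0,\theta_\infty)
\quad\text{as }|x|\to\infty .
\end{equation}
The constants $\mu,\kappa,c_\nu,\rho_\infty,\theta_\infty$ are positive, and
$2\mu+3\lambda\ge0$. Near $(\rho_\infty,\theta_\infty)$ the pressure is smooth, with
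$p_\rho>0$ and $p_\theta>0$. For small $\phi$ the relation
\begin{equation}\label{stat}
\int_{\rho_\infty}^{\rho^*(x)}\frac{p_\rho(s,\theta_\infty)}{s}\,ds+\phi(x)=0
\end{equation}
defines a stationary solution $(\rho^*,0,\theta_\infty)$. Our subject is the decay of the
perturbation
\[
\cU=(\rho-\rho^*,\,u,\,\theta-\theta_\infty),\qquad \cU_0=\cU|_{t=0}.
\]
We first recall the relevant literature.

\textbf{Earlier Work without a Force.}
When $\phi=0$, Matsumura and Nishida \cite{MN79,MN80} constructed global small solutions and
found the $L^2$ rate $t^{-3/4}$ for integrable data. Ponce \cite{Ponce} treated $L^p$ norms,
and Guo and Wang \cite{GW} obtained decay of higher derivatives by energy estimates in
negative Sobolev spaces. In this setting each derivative gains a factor $t^{-1/2}$, as for
the heat equation. For the derivative of top order see, for instance, \cite{CWZZ,GLY1}.

\textbf{Earlier Work with a Force.}
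The stability of $(\rho^*,0,\theta_\infty)$ goes back to \cite{MN83}. Rates of convergence
for isentropic flow were given in \cite{Deck,ST,DLUY}. For \eqref{cns} with
$\cU_0\in H^3\cap L^1$, Duan, Ukai, Yang and Zhao \cite{DUYZ} proved that
$\|\cU\|_{L^2}=O(t^{-3/4})$ and $\|\na\cU\|_{H^2}=O(t^{-5/4})$. Under different hypotheses,
which allow non-potential forces, Deguchi \cite{Deg24,Deg26} obtained the heat rate in
$\dot H^s$ for $s<\frac32$. Ni, Wang and Zhang \cite{NWZ} proved two-sided bounds for
derivatives of order zero and one for isentropic flow, without weights on $\phi$. They
point out that the term $u\,\na^3\rho^*$ stops their method at order two.

Gao, Li and Yao \cite[Theorem 1.1]{GLY2} assume that
\begin{equation}\label{GLYhyp}
\sum_{k=0}^4\|(1+|x|)^k\na^k\phi\|_{L^2\cap L^\infty}
\quad\text{and}\quad\|\cU_0\|_{H^3}\quad\text{are small.}
\end{equation}
They assert global existence, the energy inequality \eqref{energy} below, and, if also
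$\cU_0\in L^1$,
\begin{equation}\label{claim}
\|\na^k\cU(t)\|_{L^2}\le \bar C_0(1+t)^{-\frac34-\frac k2},\qquad k=0,1,2,3 .
\end{equation}
\textbf{\textit{This theorem cannot be proved as stated, because \eqref{claim} is false for
$k=2,3$. We disprove it, and we give a short proof of the sharp statement that replaces it.}}

We measure the potential and the data by
\[
\sigma=\|\phi\|_{H^4}+\big\||x|\na\phi\big\|_{L^2},\qquad
\delta=\sigma+\|\cU_0\|_{H^3},\qquad K=\|\cU_0\|_{L^1}+\|\cU_0\|_{H^3},
\]
and we put $\alpha_k=\min\{\frac34+\frac k2,\frac32\}$. Condition \eqref{GLYhyp} implies
that $\delta$ is small. The constants $\delta_0,\delta_1,C,C_*$ below depend only on $p$ and
on the constants in \eqref{cns}--\eqref{data}.

\begin{theo}\label{upper}
There is $\delta_0>0$ such that, if $\delta\le\delta_0$, problem \eqref{cns}--\eqref{data}
has a unique global solution with $\cU\in C([0,\infty);H^3)$ and
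$\na(u,\theta)\in L^2(0,\infty;H^3)$. For all $t\ge0$,
\begin{equation}\label{energy}
\|\cU(t)\|_{H^3}^2+\int_0^t\big(\|\na(\rho-\rho^*)\|_{H^2}^2
+\|\na(u,\theta)\|_{H^3}^2\big)ds\le C\|\cU_0\|_{H^3}^2 .
\end{equation}
If moreover $K<\infty$, then
\begin{equation}\label{decay}
\|\cU(t)\|_{L^\infty}\le CK(1+t)^{-\frac32},\qquad
\|\na^k\cU(t)\|_{L^2}\le CK(1+t)^{-\alpha_k},\quad k=0,1,2,3,
\end{equation}
and
\begin{equation}\label{refined}
\|\na^k\cU(t)\|_{L^2}\le C(K+K^2)(1+t)^{-\frac34-\frac k2}+C\sigma K(1+t)^{-\frac32},
\qquad k=2,3 .
\end{equation}
\end{theo}

The second theorem shows that none of the exponents $\alpha_k$ can be increased.

\begin{theo}\label{lower}
There is $C_*>0$ with the following property. Suppose that $\delta\le\delta_0$, $K<\infty$,
$\phi\not\equiv0$, and that $m=\int_{\R^3}u_0\,dx$ satisfies
\begin{equation}\label{cone}
|m|>C_*\delta K .
\end{equation}
Then
\begin{equation}\label{lowerbd}
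\liminf_{T\to\infty}\;T^{\alpha_k}\cdot\frac1T\int_T^{2T}\|\na^ku(t)\|_{L^2}\,dt>0,
\qquad k=0,1,2,3 .
\end{equation}
\end{theo}

\begin{coro}\label{counter}
There is $\delta_1>0$ such that, whenever $0<\sigma\le\delta_1$, there are data
$(\rho^*,u_0,\theta_\infty)$, with $u_0\in C_c^\infty$ arbitrarily small in $H^3\cap L^1$,
for which \eqref{claim} fails both for $k=2$ and for $k=3$, whatever the value of $\bar C_0$.
\end{coro}

\begin{rema}
Theorem \ref{upper} contains every assertion of \cite[Theorem 1.1]{GLY2} except
\eqref{claim} for $k=2,3$. It assumes less about $\phi$, and $K$ need not be small. By
\eqref{refined} and Corollary \ref{counter}, a small potential satisfies \eqref{claim} for
all small data if and only if $\phi\equiv0$. Small nonzero potentials in $C_c^\infty$ obey
\eqref{GLYhyp}, so no localization of $\phi$ restores \eqref{claim}.
\end{rema}

\begin{rema}
The proof in \cite{GLY2} relies on the inequality
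\[
\|(1+|x|)^{-k}f\|_{L^2}\le C\|(1+|x|)^{1-k}\na f\|_{L^2},\qquad k\ge1,
\]
which is Lemma 2.1 there. In $\R^3$ it is false for $k\ge2$. Take $f=\chi(x/R)$, with
$\chi\in C_c^\infty$ equal to $1$ on the unit ball. As $R\to\infty$ the left side is
bounded below, while the right side is $O(R^{3/2-k})$.
\end{rema}

\begin{rema}
The proofs below remain valid when the temperature and its equation are deleted. Hence the
corresponding estimates in \cite{GLY1} for second and third derivatives of isentropic flow
with a potential force fail as well.
\end{rema}

\textbf{We now describe the method.}
As in \cite{DUYZ}, we regard the terms containing $\rho^*-\rho_\infty$ as a source for the
linearization at the constant state, and combine Duhamel's formula with energy estimates. A
single pointwise inequality in Fourier space, of the type introduced by Umeda, Kawashima and
Shizuta \cite{UKS}, gives the semigroup bound and the two energy estimates we need, of orders
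$0$ and $3$. Controlling the top derivative by its own low frequencies is an idea also used
in \cite{GLY1,GLY2}. We estimate the source in $L^1$ for early times and in $L^{4/3}$ for
late times. This lets us include $\|\cU\|_{L^\infty}$ in the bootstrap, and all rates then
close together. No eigenvalue expansion, intermediate energy estimate or earlier decay
theorem is needed.

The obstruction is simple. After averaging in time, the velocity at a fixed point is close to
a multiple of $t^{-3/2}m$, and the continuity equation reduces to
$\rho^*\dive u\approx-u\cdot\na\rho^*$. A gas drifting through a nonconstant density must
therefore be compressed at a rate comparable to its speed, so $\na u$ cannot decay faster
than $t^{-3/2}$. A similar limitation is known for the Stokes flow outside an obstacle; see
Maremonti and Solonnikov \cite{MS}.

\textbf{Notation.}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $\langle t\rangle=1+t$. Positive
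constants $c,C$ are independent of time, of $\phi$ and of the data, and $A\sim A'$ means
$cA\le A'\le CA$. The Fourier transform is unitary, and $\na^kf$ is the tensor of all $k$-th
derivatives, so that $\|\na^kf\|_2=\||\xi|^k\wh f\|_2$. With $B=\{|\xi|\le1\}$, we define
$f^l$ and $f^h$ by $\wh{f^l}=\mathbf 1_B\wh f$ and $f^h=f-f^l$. Then
\begin{equation}\label{lh}
\|f^l\|_\infty\le\|\wh f\|_{L^1(B)},\qquad
\|f^h\|_\infty+\|f^h\|_{H^3}\le C\|\na^3f\|_2 .
\end{equation}

Section \ref{pre} lists the tools we use. Section \ref{main} contains the proofs of the
three results above.

\section{Preliminaries}\label{pre}

The first three lemmas are classical, and we quote them. We begin with the inequalities of
Hardy, Sobolev, Gagliardo--Nirenberg \cite{Nir} and Hausdorff--Young.

\begin{lemm}\label{sob}
For $f\in H^2(\R^3)$,
\[
\big\||x|^{-1}f\big\|_2+\|f\|_6\le C\|\na f\|_2,\quad
\|f\|_\infty^2\le C\|\na f\|_2\|\na^2f\|_2,\quad
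\|\na f\|_4^2\le C\|f\|_\infty\|\na^2f\|_2 .
\]
Moreover $\||\xi|^{-1}\wh g\|_2\le C\|g\|_{6/5}$ and $\|\wh g\|_4\le C\|g\|_{4/3}$ whenever
the right sides are finite.
\end{lemm}

Next is Friedrichs' commutator lemma \cite{Fr}. Let $J_\tau$ be convolution with
$\tau^{-3}\chi(x/\tau)$, where $\chi\in C_c^\infty$ is real and even, and $\int\chi\,dx=1$.

\begin{lemm}\label{fried}
Let $u\in C^1\cap W^{1,\infty}$ and $g\in L^2$. Then $J_\tau(u\cdot\na g)-u\cdot\na J_\tau g$
is bounded in $L^2$ by $C\|\na u\|_\infty\|g\|_2$, and tends to $0$ in $L^2$ as $\tau\to0$.
In particular,
\[
-2\int J_\tau(u\cdot\na g)\,J_\tau g\,dx\longrightarrow\int g^2\dive u\,dx .
\]
\end{lemm}

The only fact we quote about \eqref{cns} is local solvability; see \cite{MN80,MN83}.

\begin{lemm}\label{local}
There are $\ep_*,T_*>0$ such that, if $\|\phi\|_{H^4}+\|\cU_0\|_{H^3}\le\ep_*$, problem
\eqref{cns}--\eqref{data} has a unique solution on $[0,T_*]$ with
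$\cU\in C([0,T_*];H^3)$ and $\na(u,\theta)\in L^2(0,T_*;H^3)$.
\end{lemm}

The last lemma selects the point at which we shall use the continuity equation.

\begin{lemm}\label{point}
Let $f\in C^1(\R^3)$ tend to $0$ at infinity, with $f\not\equiv0$, and let $e$ be a unit
vector. Then $\na f(x_0)=ae$ for some $x_0\in\R^3$ and some $a\ne0$.
\end{lemm}

\begin{proof}
Changing the sign of $f$ if necessary, choose $y$ and $\tau$ with $f(y)>\pi\tau>0$. The
function $h(x)=f(x)-\tau\arctan(e\cdot x)$ satisfies
$h(y)>\pi\tau/2\ge\limsup_{|x|\to\infty}h(x)$. So it attains its maximum at some point
$x_0$, and there $\na f(x_0)=\tau(1+(e\cdot x_0)^2)^{-1}e$.
\end{proof}

\section{Sharp decay of the full CNS equations with potential force}\label{main}

Put $P=p_\rho/\rho$ and $Q=p_\theta/\rho$, and let $P_\infty,Q_\infty$ be their values at
$(\rho_\infty,\theta_\infty)$. With $a_1=\sqrt{P_\infty/\rho_\infty}$ and
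$a_2=\sqrt{c_\nu/\theta_\infty}$, define
\[
n=a_1(\rho-\rho^*),\quad q=a_2(\theta-\theta_\infty),\quad\bar\rho=\rho^*-\rho_\infty,\qquad
U=(n,u,q),\quad Z=(u,q),\quad W=(\bar\rho,U).
\]
It suffices to estimate $U$ in place of $\cU$. By \eqref{stat},
$\na\phi=-P(\rho^*,\theta_\infty)\na\bar\rho$. Hence \eqref{cns} becomes
\begin{equation}\label{sys}
\left\{\begin{aligned}
&n_t+\gamma\dive u=F_1,\\
&u_t+\gamma\na n+\beta\na q-\mu_1\Delta u-\mu_2\na\dive u=F_2,\\
&q_t+\beta\dive u-\kappa_1\Delta q=F_3 .
\end{aligned}\right.
\end{equation}
The coefficients $\gamma=a_1\rho_\infty$, $\beta=Q_\infty/a_2$, $\mu_1=\mu/\rho_\infty$,
$\mu_2=(\mu+\lambda)/\rho_\infty$ and $\kappa_1=\kappa/(c_\nu\rho_\infty)$ are positive, and
\begin{align*}
F_1={}&-u\cdot\na n-(n+a_1\bar\rho)\dive u-a_1u\cdot\na\bar\rho,\\
F_2={}&-u\cdot\na u-\tfrac1{a_1}(P-P_\infty)\na n-\tfrac1{a_2}(Q-Q_\infty)\na q
 -\big(P-P(\rho^*,\theta_\infty)\big)\na\bar\rho\\
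&+\big(\tfrac1\rho-\tfrac1{\rho_\infty}\big)\big(\mu\Delta u+(\mu+\lambda)\na\dive u\big),\\
F_3={}&-u\cdot\na q-\tfrac{a_2}{c_\nu}(\theta Q-\theta_\infty Q_\infty)\dive u
 +\tfrac\kappa{c_\nu}\big(\tfrac1\rho-\tfrac1{\rho_\infty}\big)\Delta q
 +\tfrac{a_2}{c_\nu\rho}\Psi(u).
\end{align*}
By Taylor's formula, each component of $F=(F_1,F_2,F_3)$ is a finite sum of terms
\begin{equation}\label{types}
G(W)\,W\,\na U,\qquad G(W)\,W\,\na^2Z,\qquad G(W)\,\na u\,\na u,\qquad G(W)\,U\,\na\bar\rho .
\end{equation}
Here $G$ is smooth near $0$, and each factor stands for one of its components. By
\eqref{stat} again, $\bar\rho$ is a smooth function of $\phi$ that vanishes only at
$\phi=0$. Therefore, for small $\sigma$,
\begin{equation}\label{rhobar}
\|\bar\rho\|_{H^4}+\|\bar\rho\|_{W^{2,\infty}}+\big\||x|\na\bar\rho\big\|_2
+\|\na\bar\rho\|_{4/3}\le C\sigma .
\end{equation}
The last norm is estimated by H\"older's inequality, since $(1+|x|)^{-1}\in L^4$.

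We shall work with the quantities
\[
X=\|U\|_\infty+\|\na^2U\|_{H^1},\qquad Y=\|\na U\|_{H^2},\qquad
\Lambda=\|\na^3U\|_2+\|\na^4Z\|_2 .
\]
Lemma \ref{sob} gives
\begin{equation}\label{XY}
\|U\|_{W^{1,\infty}}+\|\na U\|_{W^{1,4}}\le CX,\qquad X\le CY .
\end{equation}

\subsection{Energy estimates}

In this subsection $U$ is a solution on $[0,T]$, in the class of Lemma \ref{local}, such that
\begin{equation}\label{apriori}
\sigma+\sup_{0\le t\le T}\|U(t)\|_{H^3}\le\ep .
\end{equation}
For small $\ep$ we then have $\|W\|_{H^3}+\|W\|_{W^{1,\infty}}\le C\ep$. The functions
$G(W)$ in \eqref{types} are bounded, and so are the derivatives of $G$ evaluated at $W$.

\begin{prop}\label{en}
If $\ep$ is sufficiently small, then \eqref{energy} holds on $[0,T]$. Moreover, there is a
continuous function $E_3(t)\sim\|\na^3U(t)\|_2^2$ such that, in the sense of distributions,
\begin{equation}\label{top}
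E_3'+c\Lambda^2\le C\|\na^3U^l\|_2^2+C\sigma^2X^2 .
\end{equation}
\end{prop}

The proof uses two lemmas. The first contains all the nonlinear estimates of the paper.

\begin{lemm}\label{nonlin}
Let $R=\na^3F_1+u\cdot\na\na^3n$. Then
\begin{gather}
\|F\|_1\le C\ep Y,\qquad\|F\|_{4/3}\le C(\sigma+\|U\|_{H^1})X,\label{Flow}\\
\|\na^2F\|_2+\|R\|_2\le C\ep\Lambda+C\sigma X .\label{Fhigh}
\end{gather}
\end{lemm}

\begin{proof}
H\"older's inequality applied to \eqref{types} gives
\begin{align*}
\|F\|_1&\le C(\|W\|_2+\|\na u\|_2)\|\na U\|_{H^1}
 +C\big\||x|\na\bar\rho\big\|_2\big\||x|^{-1}U\big\|_2,\\
\|F\|_{4/3}&\le C(\|W\|_2+\|\na u\|_2)\|\na U\|_{W^{1,4}}+C\|\na\bar\rho\|_{4/3}\|U\|_\infty .
\end{align*}
So \eqref{Flow} follows from Hardy's inequality, \eqref{rhobar} and \eqref{XY}.

By the Leibniz and chain rules, each term of $\na^2F$ or $R$ is a bounded function times a
product of at least two factors $\na^jW$, $j\ge0$. At least one factor comes from $U$, the
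orders add up to $3$ or $4$, and $\na^4n$ does not occur. We sort the products by the
highest derivative of $U$ that they contain.

(i) \emph{It is $\na^3U$ or $\na^4Z$.} The other factors have order at most one, so they are
$O(\ep)$ in $L^\infty$. The $L^2$ norm of the product is at most $C\ep\Lambda$.

(ii) \emph{It is $\na^2U$.} One further factor is $\na W$ or $\na^2W$, which is $O(\ep)$ in
$L^3$, and the rest are bounded. We get the bound $C\ep\|\na^2U\|_6\le C\ep\Lambda$.

(iii) \emph{It is $U$ or $\na U$.} Suppose first that a derivative of $\bar\rho$ occurs. Put
the highest such derivative in $L^2$, and one factor coming from $U$ in $L^\infty$. Any other
factor coming from $\bar\rho$ has order at most two, so all remaining factors are bounded.
By \eqref{rhobar} and \eqref{XY} we get the bound $C\sigma X$. If no derivative of $\bar\rho$
occurs, there are at least three factors $\na U$, and we use
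\[
\|\na U\|_6^3\le C\|\na^2U\|_2^3\le C\|U\|_2\|\na^3U\|_2^2\le C\ep\Lambda .\qedhere
\]
\end{proof}

The second lemma is the Lyapunov inequality. Put $\omega(\xi)=|\xi|^2/(1+|\xi|^2)$.

\begin{lemm}\label{lyap}
For a small constant $\eta>0$, the function
\[
H=|\wh U|^2+\frac{\eta}{1+|\xi|^2}\re\big(\wh u\cdot\overline{i\xi\wh n}\big)
\]
satisfies $H\sim|\wh U|^2$ and
\begin{equation}\label{H}
\pa_tH+c\big(\omega|\wh n|^2+|\xi|^2|\wh Z|^2\big)
\le2\re\big(\wh F\cdot\overline{\wh U}\big)+\frac{C|\xi|}{1+|\xi|^2}|\wh F||\wh U| .
\end{equation}
Consequently, the symbol of the solution operator $S(t)$ of \eqref{sys} with $F=0$ satisfies
\begin{equation}\label{S}
|\wh S(t,\xi)|\le Ce^{-c\,\omega(\xi)t}.
\end{equation}
\end{lemm}

\begin{proof}
The first-order part of \eqref{sys} is skew-symmetric, so
\[
\pa_t|\wh U|^2+2\mu_1|\xi|^2|\wh u|^2+2\mu_2|\xi\cdot\wh u|^2+2\kappa_1|\xi|^2|\wh q|^2
=2\re\big(\wh F\cdot\overline{\wh U}\big).
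\]
The first two equations of \eqref{sys} and Young's inequality give
\begin{align*}
\pa_t\re\big(\wh u\cdot\overline{i\xi\wh n}\big)
&\le-\gamma|\xi|^2|\wh n|^2+\gamma|\xi\cdot\wh u|^2
 +C\big(|\xi|^2|\wh q|+|\xi|^3|\wh u|\big)|\wh n|+C|\xi||\wh F||\wh U|\\
&\le-\tfrac\gamma2|\xi|^2|\wh n|^2+C(1+|\xi|^2)|\xi|^2|\wh Z|^2+C|\xi||\wh F||\wh U| .
\end{align*}
Multiply this by $\eta/(1+|\xi|^2)$ and add it to the first identity. For small $\eta$ we
obtain \eqref{H}, and $H\sim|\wh U|^2$ because $2|\xi|\le1+|\xi|^2$. The computation applies
to every solution of the Fourier-transformed system. When $F=0$ it gives
$\pa_tH+c\omega H\le0$, which is \eqref{S}.
\end{proof}

\noindent\underline{\textbf{Proof of Proposition \ref{en}.}}
Let $E_k=\int|\xi|^{2k}H\,d\xi\sim\|\na^kU\|_2^2$ for $k=0,3$. Multiply \eqref{H} by
$|\xi|^6$ and integrate in $\xi$. On the right side, the terms
$\wh F_2\cdot\overline{\wh u}$ and $\wh F_3\overline{\wh q}$ and the last term contribute at
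most $C\|\na^2F\|_2\Lambda$. The remaining term is
\[
2\int\na^3F_1\cdot\na^3n\,dx=2\int R\cdot\na^3n\,dx+\int|\na^3n|^2\dive u\,dx
\le2\|R\|_2\Lambda+C\ep\Lambda^2 .
\]
To justify this step at our regularity, insert the squared symbol of $J_\tau$ in the
multiplier, integrate over a time interval, and let $\tau\to0$ using Lemma \ref{fried} and
dominated convergence. Since $\omega\ge\frac12$ outside $B$,
\[
\Lambda^2\le C\int|\xi|^6\big(\omega|\wh n|^2+|\xi|^2|\wh Z|^2\big)d\xi+C\|\na^3U^l\|_2^2 .
\]
By \eqref{Fhigh} we conclude that
$E_3'+c\Lambda^2\le C\|\na^3U^l\|_2^2+C\ep\Lambda^2+C\sigma X\Lambda$. For small $\ep$,
Young's inequality gives \eqref{top}.

Next, \eqref{Flow} and \eqref{XY} show that
$\|F\|_{6/5}\le\|F\|_1^{1/3}\|F\|_{4/3}^{2/3}\le C\ep Y$. Integrating \eqref{H} in $\xi$ and
using Lemma \ref{sob}, we find
\[
E_0'+c\|\na U^l\|_2^2\le C\big\||\xi|^{-1}\wh F\big\|_2\|\na U\|_2\le C\ep Y^2 .
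\]
Add a small fixed multiple $\eta_1$ of \eqref{top}. Because $\|\na^3U^l\|_2\le\|\na U^l\|_2$
and $\sigma X\le C\ep Y$, we obtain
\[
(E_0+\eta_1E_3)'+c\big(\|\na U^l\|_2^2+\Lambda^2\big)\le C\ep Y^2 .
\]
Here $E_0+\eta_1E_3\sim\|U\|_{H^3}^2$ and
$\|\na U^l\|_2^2+\Lambda^2\sim Y^2+\|\na^4Z\|_2^2$. For small $\ep$ the right side is
absorbed, and integration in time gives \eqref{energy}.\qed

\medskip
Fix a small $\ep$ for which Proposition \ref{en} holds and Lemma \ref{local} applies at every
time when \eqref{apriori} holds. As long as \eqref{apriori} is valid, \eqref{energy}
improves its right side to $C\delta$, which is at most $\ep/2$ if $\delta_0$ is small. By
continuity and Lemma \ref{local}, the solution is global and unique, and it satisfies
\eqref{energy}. From now on we use Lemma \ref{nonlin} with $\ep=C\delta$.

\subsection{Upper bounds for the decay}

Assume that $K<\infty$. By Duhamel's formula,
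\[
U=\wt U+N,\qquad\wt U(t)=S(t)U_0,\qquad N(t)=\int_0^tS(t-s)F(s)\,ds .
\]
We consider the five pairs $(j,r)=(0,2),(1,2),(2,2),(3,2),(0,1)$. The corresponding values of
$\alpha=\frac j2+\frac3{2r}$ are $\frac34,\frac54,\frac74,\frac94,\frac32$.

\begin{lemm}\label{duh}
For each of these pairs,
\begin{align}
\big\||\xi|^j\wh{\wt U}(t)\big\|_{L^r(B)}&\le CK\langle t\rangle^{-\alpha},\label{lin}\\
\big\||\xi|^j\wh N(t)\big\|_{L^r(B)}&\le C\langle t\rangle^{-\alpha}\int_0^{t/2}\|F\|_1\,ds
+C\langle t\rangle^{\max\{\frac{11}8-\alpha,\,0\}}\sup_{t/2\le s\le t}\|F(s)\|_{4/3}.
\label{duhamel}
\end{align}
\end{lemm}

\begin{proof}
By \eqref{S} and scaling,
$\||\xi|^j\wh S(t)\|_{L^b(B)}\le C\langle t\rangle^{-\frac j2-\frac3{2b}}$ for $b\ge1$.
Taking $b=r$ and using $\|\wh g\|_\infty\le\|g\|_1$ gives \eqref{lin}, and also controls the
part $s\le t/2$ of $N$. For $s\ge t/2$ take $\frac1b=\frac1r-\frac14$, and use H\"older's
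inequality with $\|\wh F\|_4\le C\|F\|_{4/3}$. This part is at most
\[
C\int_{t/2}^t\langle t-s\rangle^{\frac38-\alpha}\|F(s)\|_{4/3}\,ds .
\]
Since $\alpha\ne\frac{11}8$, estimate \eqref{duhamel} follows.
\end{proof}

We now close the bootstrap.

\begin{lemm}\label{boot}
If $\delta_0$ is sufficiently small, then for all $t\ge0$
\begin{equation}\label{rates}
\|U(t)\|_2\le CK\langle t\rangle^{-\frac34},\qquad
Y(t)\le CK\langle t\rangle^{-\frac54},\qquad X(t)\le CK\langle t\rangle^{-\frac32},
\end{equation}
and, for each of the five pairs,
\begin{equation}\label{Nsmall}
\big\||\xi|^j\wh N(t)\big\|_{L^r(B)}\le C\delta K\langle t\rangle^{-\min\{\alpha,\frac32\}} .
\end{equation}
\end{lemm}

\begin{proof}
Fix $T>0$ and let
\[
M=\sup_{0\le t\le T}\big(\langle t\rangle^{\frac54}Y(t)+\langle t\rangle^{\frac32}X(t)\big)
<\infty .
\]
For $t\le T$, \eqref{Flow} gives $\int_0^t\|F\|_1\,ds\le C\delta M$ and
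$\|F(t)\|_{4/3}\le C\delta M\langle t\rangle^{-3/2}$. Lemma \ref{duh} then yields
\begin{equation}\label{lowM}
\big\||\xi|^j\wh N\big\|_{L^r(B)}\le C\delta M\langle t\rangle^{-\min\{\alpha,\frac32\}},
\qquad
\big\||\xi|^j\wh U\big\|_{L^r(B)}\le C(K+\delta M)\langle t\rangle^{-\min\{\alpha,\frac32\}} .
\end{equation}
Insert the case $(3,2)$ and the bound $\sigma X\le\delta M\langle t\rangle^{-3/2}$ into
\eqref{top}. This gives $E_3'+cE_3\le C(K+\delta M)^2\langle t\rangle^{-3}$. For each fixed
$a>0$ we have
\begin{equation}\label{conv}
\int_0^te^{-c(t-s)}\langle s\rangle^{-a}\,ds\le C\langle t\rangle^{-a},
\end{equation}
so Gronwall's inequality shows that $\|\na^3U\|_2\le C(K+\delta M)\langle t\rangle^{-3/2}$.
By \eqref{lh},
\[
Y\le C\big(\|\na U^l\|_2+\|\na^3U\|_2\big),\qquad
X\le C\big(\|\wh U\|_{L^1(B)}+\|\na^2U^l\|_2+\|\na^3U\|_2\big).
\]
Together with \eqref{lowM}, these bounds give $M\le C(K+\delta M)$. Hence $M\le CK$ for small
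$\delta_0$, uniformly in $T$. The bound for $\|U\|_2$ and estimate \eqref{Nsmall} now follow
from \eqref{lowM} and \eqref{lh}.
\end{proof}

\noindent\underline{\textbf{Proof of Theorem \ref{upper}.}}
Global existence and \eqref{energy} were proved above, and \eqref{decay} is contained in
\eqref{rates}. It remains to prove \eqref{refined}. By \eqref{Flow} and \eqref{rates},
\[
\int_0^\infty\|F\|_1\,ds\le CK,\qquad
\|F(t)\|_{4/3}\le C\sigma K\langle t\rangle^{-\frac32}+CK^2\langle t\rangle^{-\frac94}.
\]
Let $g_k(t)=(K+K^2)\langle t\rangle^{-\frac34-\frac k2}+\sigma K\langle t\rangle^{-\frac32}$.
For $k=2,3$ we have $\frac34+\frac k2>\frac{11}8$, so Lemma \ref{duh} gives
$\|\na^kU^l\|_2\le Cg_k$. Then \eqref{top} gives $E_3'+cE_3\le Cg_3^2$, and
$\|\na^3U\|_2\le Cg_3$ by \eqref{conv}. Finally,
$\|\na^2U\|_2\le\|\na^2U^l\|_2+\|\na^3U\|_2\le Cg_2$.\qed

\subsection{Lower bounds and the counterexample}

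Write $\wt U=(\wt n,\wt u,\wt q)$ and $\Pi(\xi)=I-\xi\otimes\xi/|\xi|^2$. The first two
equations of \eqref{sys} with $F=0$ give
\begin{equation}\label{split}
\Pi\wh{\wt u}=e^{-\mu_1|\xi|^2t}\,\Pi\wh{u_0},\qquad
(I-\Pi)\wh{\wt u}=\frac{i\xi}{\gamma|\xi|^2}\,\pa_t\wh{\wt n}.
\end{equation}
Thus the acoustic part of the velocity is a time derivative, and averaging in time makes it
negligible. This identifies the drift of the gas at a fixed point.

\begin{lemm}\label{drift}
Let $c_0=\frac23(2-\sqrt2)(4\pi\mu_1)^{-3/2}$. For every $x_0\in\R^3$,
\[
\limsup_{T\to\infty}\Big|T^{\frac12}\int_T^{2T}u(t,x_0)\,dt-c_0m\Big|\le C\delta K,
\]
where $C$ does not depend on $x_0$.
\end{lemm}

\begin{proof}
By \eqref{lh}, \eqref{Nsmall} with $(j,r)=(0,1)$, and \eqref{refined} with $k=3$,
\[
\|u-\wt u^{\,l}\|_\infty\le\|\wh N\|_{L^1(B)}+C\|\na^3U\|_2
\le C\delta K\langle t\rangle^{-\frac32}+C(K+K^2)\langle t\rangle^{-\frac94}.
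\]
It therefore suffices to show that $T^{1/2}\int_T^{2T}\wt u^{\,l}(t,x_0)\,dt\to c_0m$.

By \eqref{split} and \eqref{S}, the part $(I-\Pi)\wh{\wt u}$ contributes to
$\int_T^{2T}\wt u^{\,l}(t,x_0)\,dt$ at most
\[
C\int_B\frac{|\wh{\wt n}(T,\xi)|+|\wh{\wt n}(2T,\xi)|}{|\xi|}\,d\xi
\le CK\int_B\frac{e^{-c|\xi|^2T}}{|\xi|}\,d\xi\le\frac{CK}T .
\]
For the other part, note that $\wh{u_0}$ is bounded and continuous, with
$\wh{u_0}(0)=(2\pi)^{-3/2}m$, and that the mean of $\Pi$ over spheres is $\frac23I$.
Substituting $\xi=\zeta/\sqrt t$ and using dominated convergence, we find as $t\to\infty$
\[
\frac{t^{3/2}}{(2\pi)^{3/2}}\int_Be^{ix_0\cdot\xi-\mu_1|\xi|^2t}\,\Pi\wh{u_0}\,d\xi
\longrightarrow\frac1{(2\pi)^3}\int_{\R^3}e^{-\mu_1|\zeta|^2}\Pi(\zeta)m\,d\zeta
=\frac23(4\pi\mu_1)^{-\frac32}m .
\]
Since $T^{1/2}\int_T^{2T}t^{-3/2}dt=2-\sqrt2$, the lemma follows.
\end{proof}

\noindent\underline{\textbf{Proof of Theorem \ref{lower}.}}
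Let $k=0$ or $1$. By \eqref{split} and \eqref{Nsmall},
\[
\|\na^ku\|_2\ge\big\||\xi|^k\Pi\wh u\big\|_{L^2(B)}
\ge\big\||\xi|^ke^{-\mu_1|\xi|^2t}\Pi\wh{u_0}\big\|_{L^2(B)}
-C\delta K\langle t\rangle^{-\alpha_k}.
\]
The substitution $\xi=\zeta/\sqrt t$ shows that $t^{\alpha_k}$ times the first term on the
right tends to $|m|$ times a positive constant depending only on $k$ and $\mu_1$. If $C_*$ is
large, \eqref{cone} gives \eqref{lowerbd} for $k=0,1$.

We turn to $k=2,3$, and put $e=m/|m|$. The function $\bar\rho\in H^4$ is $C^1$ and tends to
$0$ at infinity. It is not identically zero, because $\phi\not\equiv0$. Lemma \ref{point}
gives $x_0$ and $a\ne0$ with $\na\rho^*(x_0)=ae$. If $C_*$ is large, Lemma \ref{drift} and
\eqref{cone} imply
\begin{equation}\label{driftlow}
\liminf_{T\to\infty}T^{\frac12}\int_T^{2T}e\cdot u(t,x_0)\,dt\ge\tfrac12c_0|m| .
\end{equation}
Since $H^3\subset C^1$, the continuity equation holds pointwise. At $x_0$ it reads
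\[
a\,e\cdot u=-\rho\dive u-\pa_t(\rho-\rho^*)-u\cdot\na(\rho-\rho^*).
\]
Integrate over $[T,2T]$. By \eqref{XY} and \eqref{rates} we have
$\|U\|_{W^{1,\infty}}\le CK\langle t\rangle^{-3/2}$, so the last two terms contribute
$O(T^{-3/2})$ and $O(T^{-2})$. Hence \eqref{driftlow} yields
\begin{equation}\label{gradlow}
\liminf_{T\to\infty}T^{\frac12}\int_T^{2T}\|\na u\|_\infty\,dt\ge c|a||m|>0 .
\end{equation}
Let $I_k(T)=T^{1/2}\int_T^{2T}\|\na^ku\|_2\,dt$. Lemma \ref{sob} gives
$\|\na u\|_\infty^2\le C\|\na^2u\|_2\|\na^3u\|_2$. So \eqref{gradlow} and the Cauchy--Schwarz
inequality give
\[
\liminf_{T\to\infty}I_2(T)I_3(T)\ge c\,a^2|m|^2 .
\]
On the other hand, $I_2(T)\le CK$ and $I_3(T)\le CK$ by \eqref{decay}. Each of $I_2$ and
$I_3$ therefore has a positive lower limit. This is \eqref{lowerbd} for $k=2,3$.\qed

\medskip
\noindent\underline{\textbf{Proof of Corollary \ref{counter}.}}
Fix $g\in C_c^\infty(\R^3)$ with $\int g\,dx=1$, and put
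\[
K_g=\|g\|_1+\|g\|_{H^3},\qquad\delta_1=\tfrac12\min\{\delta_0,(C_*K_g)^{-1}\}.
\]
Let $0<\sigma\le\delta_1$, and take the data
\[
\rho_0=\rho^*,\qquad u_0=(\tau g,0,0),\qquad\theta_0=\theta_\infty,
\qquad0<\tau<\delta_1/K_g .
\]
Then $|m|=\tau$, $K=\tau K_g$ and $\delta<2\delta_1$. Thus $\delta\le\delta_0$ and
\eqref{cone} holds. If \eqref{claim} were true for $k=2$ or for $k=3$, we would have
$I_k(T)=O(T^{\frac34-\frac k2})$, so $I_k(T)\to0$. This contradicts Theorem \ref{lower}.\qed

\end{document}
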